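\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\def\ep{\varepsilon}
\def\Ba{\operatorname{Ba}}
\def\card{\operatorname{card}}
\def\nat{{\mathbb N}}
\def\D{{\mathcal D}}
\def\GG{{\mathcal G}}
\def\cont{{\mathfrak c}}
\def\vtimes{\mathbin{\check\otimes}}
\def\Atimes{\mathbin{\hat\otimes}}
\begin{document}
\title[Strong weak compact generation of $L^1(X)$]
{A Schur space $X$ such that $L^1(X)$ is not strongly weakly
compactly generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable Schur space $X$ is constructed for which $L^1(X)$ is not
strongly weakly compactly generated. This answers a question of
Schl\"uchtermann and Wheeler from 1988. In fact continuum many weakly
compact sets are needed to strongly generate $L^1(X)$, and $L^1(X)$ has
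no equivalent weak Hadamard differentiable norm.
\end{abstract}

\maketitle

\subsection*{Notations and terminology}
Scalars are real, $X,Y,Z$ are Banach spaces, and $\Ba Z$ is the closed
unit ball of $Z$. We write $\cont$ for $2^{\aleph_0}$, and $L^1(Z)$ for
the space of Bochner integrable functions from $[0,1]$ to $Z$; thus
$L^1(Z)$ is the projective tensor product $L^1\Atimes Z$. A
\emph{Schur space} is one whose weakly null sequences are norm null. A
set is \emph{weakly precompact} if each of its sequences has a
weak-Cauchy subsequence. By the $\ell^1$-Theorem \cite{R1}, these are
the bounded sets containing no sequence equivalent to the $\ell^1$ basis.

A family $\GG$ of subsets of $Z$ \emph{strongly generates} $Z$ if for
each weakly compact $K\subset Z$ and each $\ep>0$ there is a $G\in\GG$
with
$$K\subset G+\ep\Ba Z\ .$$
$Z$ is \emph{strongly weakly compactly generated} (SWCG) if it is
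strongly generated by $\{nG:n\in\nat\}$ for some weakly compact set $G$.
If ``weakly compact'' is replaced by ``weakly precompact'' for both $K$
and $G$, one obtains the \emph{strongly weakly precompactly generated}
(SWPG) spaces. The \emph{Mackey topology} of $Z^*$ is that of uniform
convergence on the weakly compact subsets of $Z$. A function on $Z$ is
\emph{weak Hadamard differentiable} at a point if it is G\^ateaux
differentiable there, uniformly on each weakly compact set of
directions. For norms, this is required at all non-zero points.

$\D$ is the tree of finite sequences of 0's and 1's, ordered by
extension $\preceq$. The length of $t\in\D$ is $|t|$, and
$\D_l=\{t:|t|=l\}$. The members of $\Delta=\{0,1\}^{\nat}$ are called
\emph{branches}. For $b\in\Delta$, $b|r$ is its initial segment of
length $r$, and $t\prec b$ means that $t$ is such a segment. For
$r\ge1$, we let $b^r$ be the node obtained from $b|r$ by changing its
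last digit. Finally, $\Delta_t=\{b:t\prec b\}$, and $\mu$ is the Cantor
measure on $\Delta$, given by $\mu(\Delta_t)=2^{-|t|}$.

\subsection*{Main results}
SWCG spaces were introduced by Schl\"uchtermann and Wheeler \cite{SW}.
They showed that $Z$ is SWCG precisely when $\Ba Z^*$ is metrizable in
the Mackey topology. Reflexive spaces, separable Schur spaces and $L^1$
are examples, and so is $L^1(X)$ for reflexive $X$. They asked:
\begin{quote}
\emph{Is $L^1(X)$ SWCG whenever $X$ is SWCG?}
\end{quote}
The question was taken up by Lajara and Rodr\'{\i}guez \cite{LR} and by
Rodr\'{\i}guez \cite{Rd1}, \cite{Rd2}. Their results give an affirmative
answer for special classes of weakly compact subsets of $L^1(X)$ (see
Remark~2 below). To my knowledge the question itself has remained open,
as has its analogue for the SWPG spaces of \cite{KS}. Our main result
answers both in the negative. A separable space has only $\cont$ closed
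subsets, so the cardinal in parts 3 and 4 is the largest possible.

\begin{thm}\label{thm:main}
There is a Banach space $X$ with the following properties.
\begin{itemize}
\item[1.] $X$ is a separable dual space of cotype $2$, with a
$1$-unconditional basis and the Schur property. In particular $X$ is
SWCG and SWPG, and has an equivalent weak Hadamard differentiable norm.
\item[2.] There are weakly compact sets $K_b\subset L^1(X)$,
$b\in\Delta$, as follows. If $J:L^1(X)\to Z$ is an isomorphic embedding,
$G\subset Z$ is weakly precompact, and
$0<\ep<(\sqrt2\,\|J^{-1}\|)^{-1}$, then
$J(K_b)\subset G+\ep\Ba Z$ for only finitely many $b$.
\item[3.] If $L^1(X)$ embeds in $Z$, then every family of weakly
precompact sets which strongly generates $Z$ has cardinality at least
$\cont$. Thus $L^1(X)$ does not embed in any SWCG or SWPG space.
\item[4.] Every neighborhood base at $0$ for the Mackey topology of
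$\Ba L^1(X)^*$ has cardinality at least $\cont$.
\item[5.] There is a continuous seminorm on $L^1(X)$ which is nowhere
weak Hadamard differentiable. Consequently $L^1(X)$ has no equivalent
weak Hadamard differentiable norm.
\end{itemize}
\end{thm}

(Part 5 should be compared with the theorem of Borwein and Fitzpatrick
\cite{BF} that $L^1$ does have such a norm.)

The method has parallels in Rosenthal's study \cite{R2} of $\ell^1$ in
tensor products. In Theorem~11 of that paper, $\ell^1$ is found in
$JT\vtimes JT$, where $JT$ is the James tree space, although it embeds
in neither factor. Three ideas are at work there. The tree has $\cont$
branches, but a given functional has mass on only countably many of them
(cf.\ \cite{LS}). The Cantor measure charges no branch, and so produces
objects in the tensor product which no branch accounts for. Finally, the
presence of $\ell^1$ is decided by counting. We likewise use counting in
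$L^1\Atimes X$, with two copies of the tree. The branches of the first
copy are counted, and the second copy carries the Cantor measure.

The second copy is normed as in Talagrand's example \cite{T} concerning
the Dunford-Pettis property. From \cite{T} we also take the compactness
argument behind the Schur property, and the idea that independent random
nodes form a weakly null sequence. The new point is the way in which the
two trees are joined: the Schur property survives, while $L^1(X)$ can
tell the nodes of a branch from their siblings. Tree spaces which
interlace weakly null sequences and $\ell^1$-sequences have been used
before to obstruct strong generation, in \cite{MS} and \cite{APR} for
instance.

We first prove the theorem, leaving one lemma to the end, and then give
some complements. The Appendix shows that Talagrand's own space suffices
if one wants only the negative answer.

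\begin{proof}
Let $I$ be the set of all pairs $(t,\psi)\in\D\times\D$ with
$|t|=|\psi|$. This common length is the \emph{level} of the pair. Given
a finitely supported $w:I\to[0,\infty)$, $b\in\Delta$, $\varphi\in\D$
and $l\ge0$, put
\begin{equation}\label{eq:def}
\begin{split}
w[b,\varphi]&=\max\{w(t,\psi):t\prec b,\ \varphi\preceq\psi\}\ ,\\
S_l(w,b)&=\sum_{\varphi\in\D_l}w[b,\varphi]\ ,\\
N_l(w)&=\sum_{\tau\in\D_l}\ \max_{b\in\Delta_\tau}S_l(w,b)\ .
\end{split}
\end{equation}
Each $N_l$ is monotone, subadditive and positively homogeneous, and
depends only on the values of $w$ at levels $\ge l$. For finitely
supported $y:I\to\mathbb R$, define
\begin{equation}\label{eq:norm}
\|y\|=\sup_{l\ge0}N_l(y^2)^{1/2}\ .
\end{equation}
This is a norm, for it is obtained from the moduli of the coordinates by
taking maxima and $\ell^2$-sums. Let $Y$ be the completion. The unit
vectors $(u_i)_{i\in I}$, listed by increasing level, form a normalized
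1-unconditional basis of $Y$. We set $X=Y^*$, and let $(e_i)_{i\in I}$
be the biorthogonal functionals.

\smallskip
\emph{Proof of} 1. Lemma~\ref{lem:c0} below shows that
\begin{equation}\label{eq:c0}
\begin{split}
&\text{every normalized block basis of $(u_i)$ has a subsequence
$(y_n)$}\\
&\text{with }\ \Big\|\sum a_ny_n\Big\|\le2\max|a_n|\
\text{ for all finite sums.}
\end{split}
\end{equation}
Hence all normalized block bases of $(u_i)$ are weakly null, which means
that $(u_i)$ is shrinking. Therefore $(e_i)$ is a normalized
1-unconditional basis of $X$.

If $X$ were not a Schur space, a gliding hump argument would give a
weakly null normalized block basis $(x_n)$ of $(e_i)$. By
1-unconditionality there are $y_n\in Y$ of norm one, with the support of
$y_n$ contained in that of $x_n$, such that $x_n(y_n)=1$. Along a
subsequence as in \eqref{eq:c0},
$$\sum|a_n|=\Big\langle\sum a_nx_n,\sum(\operatorname{sgn}a_n)y_n
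\Big\rangle\le2\,\Big\|\sum a_nx_n\Big\|\ ,$$
so $(x_n)$ is not weakly null, a contradiction.

The subadditivity of the $N_l$ gives
$\|(\sum y_j^2)^{1/2}\|^2\le\sum\|y_j\|^2$. So $Y$ is a 2-convex
lattice, whence $X$ is 2-concave and has cotype~2 (see Sections 1.d and
1.f of \cite{LT}).

Weakly precompact sets in a Schur space are relatively norm compact.
If $(z_j)$ is dense in $\Ba X$, the multiples of the closed absolutely
convex hull of $\{z_j/j:j\in\nat\}$ therefore witness that $X$ is SWCG
and SWPG. For the same reason every G\^ateaux differentiable norm on $X$
is weak Hadamard differentiable, and such norms exist on all separable
spaces.

\smallskip
We now prepare for the remaining parts. We replace $[0,1]$ by the
isomorphic probability space $(\Omega,P)$, where $\Omega$ is the set of
sequences $\omega=(\omega_m)_{m\ge0}$ of branches and $P$ is the product
of copies of $\mu$. For $t\in\D$, define a simple function $f_t$ of norm
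one by
\begin{equation}\label{eq:ft}
f_t(\omega)=e_{(t,\ \omega_r|r)}\ ,\ \text{ where }\ r=|t|\ .
\end{equation}
We claim that for every branch $b$,
\begin{gather}
f_{b|r}\to0\ \text{ weakly in $L^1(X)$ as }\ r\to\infty\ ,
\label{eq:null}\\
\Big\|\sum_{r\ge1}a_rf_{b^r}\Big\|\ge\frac1{\sqrt2}\sum_{r\ge1}|a_r|\
\text{ for all finite sums.}\label{eq:l1}
\end{gather}

To prove \eqref{eq:null}, we show that if $m_1,\ldots,m_k$ are distinct
and $r_1,\ldots,r_k\ge l$, then
\begin{equation}\label{eq:avg}
\int_\Omega\Big\|\frac1k\sum_{j=1}^k
e_{(b|r_j,\ \omega_{m_j}|r_j)}\Big\|\,dP(\omega)
\le\Big(\frac1k+\frac1{2^l}\Big)^{1/2}\ .
\end{equation}
For $\varphi\in\D_l$, let $k_\varphi(\omega)$ be the number of $j$ with
$\varphi\prec\omega_{m_j}$. Let $y\in\Ba Y$ be finitely supported and
put $w=y^2$. Since $S_l(w,b)\le N_l(w)\le1$,
$$\sum_{j=1}^k|y(b|r_j,\omega_{m_j}|r_j)|
\le\sum_{\varphi\in\D_l}k_\varphi(\omega)\,w[b,\varphi]^{1/2}
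\le\Big(\sum_{\varphi\in\D_l}k_\varphi(\omega)^2\Big)^{1/2}\ .$$
Thus the integrand in \eqref{eq:avg} is at most
$k^{-1}(\sum_\varphi k_\varphi^2)^{1/2}$. Now $\sum_\varphi k_\varphi^2$
counts the pairs $(j,j')$ with $\omega_{m_j}|l=\omega_{m_{j'}}|l$. By
independence its integral equals $k+k(k-1)2^{-l}$, and \eqref{eq:avg}
follows from the Cauchy-Schwarz inequality. Taking $m_j=r_j$, we see that
every subsequence of $(f_{b|r})$ has averages of arbitrarily small norm.
So no functional stays above a positive constant on a subsequence, which
is \eqref{eq:null}.

To prove \eqref{eq:l1}, let $F$ be a finite set of positive integers,
let $\psi_r\in\D_r$ for $r\in F$, and let $w$ be the indicator function
of $\{(b^r,\psi_r):r\in F\}$. The nodes $b^r$ are pairwise incomparable,
so any branch $c$ passes through at most one of them. Hence
$S_l(w,c)\le1$. Moreover $S_l(w,c)=0$ unless $b^r\prec c$ for some
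$r\ge l$, and in that case $c|l$ is either $b^l$ or $b|l$. Therefore
$N_l(w)\le2$ for all $l$; that is,
$\|\sum_{r\in F}\pm u_{(b^r,\psi_r)}\|\le\sqrt2$ for all choices of
signs. By duality,
\begin{equation}\label{eq:comb}
\sum_{r\ge1}|x(u_{(b^r,\psi_r)})|\le\sqrt2\,\|x\|\
\text{ for all $x\in X$ and all choices of $\psi_r\in\D_r$.}
\end{equation}
Apply this with $\psi_r=\omega_r|r$ and $x=\sum a_rf_{b^r}(\omega)$, and
integrate, to obtain \eqref{eq:l1}.

\smallskip
\emph{Proof of} 2. Put
$$K_b=\{f_{b|r}:r\ge0\}\cup\{0\}\ ,$$
which is weakly compact by \eqref{eq:null}. Let
$\delta=(\sqrt2\,\|J^{-1}\|)^{-1}$, and suppose that
$J(K_c)\subset G+\ep\Ba Z$ for infinitely many branches $c$. Among them
we find $c_j$ converging in $\Delta$ to some $b$, with $c_j\ne b$ for
all $j$. Let $r_j$ be the first place where $c_j$ and $b$ differ. After
passing to a subsequence, the $r_j$ are strictly increasing. Since
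$c_j|r_j=b^{r_j}$, we have $f_{b^{r_j}}\in K_{c_j}$, so there are
$g_j\in G$ with $\|g_j-Jf_{b^{r_j}}\|\le\ep$. By \eqref{eq:l1},
$$\Big\|\sum a_jg_j\Big\|\ge(\delta-\ep)\sum|a_j|\ .$$
Thus $(g_j)$ is equivalent to the $\ell^1$ basis, which is impossible in
a weakly precompact set.

\smallskip
\emph{Proof of} 3. Let $J:L^1(X)\to Z$ be an isomorphic embedding, fix
$\ep$ as in 2, and let $\GG$ be a strongly generating family of weakly
precompact sets. To each $b$ assign a $G_b\in\GG$ with
$J(K_b)\subset G_b+\ep\Ba Z$. By 2, the map $b\mapsto G_b$ is
finite-to-one. Hence $\card\GG\ge\cont$.

\smallskip
\emph{Proof of} 4. Write $Z=L^1(X)$, and let $\mathcal U$ be a
neighborhood base at $0$ in $\Ba Z^*$. By Krein's theorem, each
$U\in\mathcal U$ contains $\Ba Z^*\cap G_U^\circ$ for some absolutely
convex weakly compact set $G_U\subset Z$, where $^\circ$ denotes the
absolute polar. For each $b$, choose $U\in\mathcal U$ with
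$U\subset(2K_b)^\circ$. The set $G_U+\Ba Z$ is closed and absolutely
convex, and its polar lies in $\Ba Z^*\cap G_U^\circ$. So the bipolar
theorem gives
$$K_b\subset\tfrac12G_U+\tfrac12\Ba Z\ .$$
As $\frac12<\frac1{\sqrt2}$, part 2 shows that each $U$ is chosen for
only finitely many $b$.

\smallskip
\emph{Proof of} 5. For $t\in\D_r$, define $f_t^*\in L^1(X)^*$ by
$$f_t^*(f)=\int_\Omega\big\langle f(\omega),u_{(t,\ \omega_r|r)}
\big\rangle\,dP(\omega)\ .$$
These functionals are biorthogonal to the $f_t$. Put
\begin{equation}\label{eq:Phi}
\Phi(f)=\sup_{b\in\Delta}\ \sum_{r\ge1}|f_{b^r}^*(f)|\ .
\end{equation}
By \eqref{eq:comb}, $\Phi$ is a seminorm with $\Phi(f)\le\sqrt2\,\|f\|$.

Fix $f\in L^1(X)$, and let $Q_n$ be the basis projection of $X$ onto the
levels greater than $n$. Again by \eqref{eq:comb},
$$\sum_{r>n}|f_{b^r}^*(f)|\le\sqrt2\int_\Omega\|Q_nf(\omega)\|\,
dP(\omega)\ ,$$
and the right side tends to $0$ by dominated convergence. So the series
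in \eqref{eq:Phi} converges uniformly in $b$. Its sum is then continuous
on $\Delta$, and the supremum is attained at some branch $b$.

Given $r\ge1$, let $c$ be any branch through $b^r$. Then $c^s=b^s$ for
$s<r$, and $c^r=b|r$. Using $c$ in \eqref{eq:Phi}, we get for
$\lambda>0$
$$\Phi(f\pm\lambda f_{b|r})\ge\sum_{s<r}|f_{b^s}^*(f)|
+|f_{b|r}^*(f)\pm\lambda|\ .$$
Adding these two inequalities and letting $r\to\infty$ yields
\begin{equation}\label{eq:rough}
\sup_{g\in K_b}\big[\Phi(f+\lambda g)+\Phi(f-\lambda g)-2\Phi(f)\big]
\ge2\lambda\ \text{ for all }\ \lambda>0\ .
\end{equation}
Hence $\Phi$ is not weak Hadamard differentiable at $f$.

For the last assertion we use the following consequence of the smooth
variational principle of Borwein and Preiss \cite{BP}, for the bornology
of weakly compact sets. \emph{If $Z$ has an equivalent weak Hadamard
differentiable norm and $\Psi:Z\to\mathbb R$ is continuous, then for a
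dense set of $z\in Z$ there is a $z^*\in Z^*$ such that
$$\Psi(z+\lambda g)\ge\Psi(z)+\lambda z^*(g)-o(\lambda)\
\text{ as }\ \lambda\to0^+\ ,$$
uniformly for $g$ in each weakly compact set.} For $Z=L^1(X)$ and
$\Psi=-\Phi$, this is incompatible with \eqref{eq:rough}.

It remains to justify \eqref{eq:c0}. Each level of $I$ is finite, so
\eqref{eq:c0} is contained in the next result.
\renewcommand{\qed}{}
\end{proof}

\begin{lem}\label{lem:c0}
Let $(y_n)$ be a sequence of non-zero finitely supported vectors in
$\Ba Y$, such that the least level in the support of $y_n$ tends to
infinity. Then there is a subsequence $(y_n')$ with
$\|\sum a_ny_n'\|\le2\max|a_n|$ for all finite sums.
\end{lem}

\begin{proof}
Put $w_n=y_n^2$, so that $N_l(w_n)\le1$ for all $l$ and $n$. For $l\ge0$
and $\sigma\in\D$, let
$$M_n(l,\sigma)=\max_{b\in\Delta_\sigma}S_l(w_n,b)\in[0,1]\ .$$
Suppose that $l\le k$ and that $w_n$ vanishes below level $k$. For
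$\varphi\in\D_l$, the number $w_n[b,\varphi]$ is then the maximum of the
$w_n[b,\varphi']$ with $\varphi\preceq\varphi'\in\D_k$. Hence
$S_l(w_n,b)\le S_k(w_n,b)$, and so
\begin{equation}\label{eq:sum1}
\sum_{\sigma\in\D_k}M_n(l,\sigma)\le N_k(w_n)\le1\ .
\end{equation}

After passing to a subsequence, $M(l,\sigma)=\lim_nM_n(l,\sigma)$ exists
for all $l$ and $\sigma$. Evidently
\begin{equation}\label{eq:max}
M(l,\sigma)=\max\{M(l,\sigma0),M(l,\sigma1)\}\ .
\end{equation}
So we may define the \emph{mass} of a branch $b$ as the decreasing limit
$m_l(b)=\lim_kM(l,b|k)$. Finitely many distinct branches are separated
at all large levels $k$. Therefore \eqref{eq:sum1} gives
\begin{equation}\label{eq:mass}
\sum_{b\in\Delta}m_l(b)\le1\ \text{ for all }\ l\ .
\end{equation}
(This plays the role of the identification of $JT^*/JT_*$ with
$\ell^2(\Delta)$.) Starting at $\sigma$, and moving at each step to a
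successor which attains the maximum in \eqref{eq:max}, we obtain a
branch
\begin{equation}\label{eq:beta}
\beta(l,\sigma)\in\Delta_\sigma\ \text{ with }\
m_l(\beta(l,\sigma))=M(l,\sigma)\ .
\end{equation}

Let $\Gamma$ be the countable set of all the branches $\beta(l,\sigma)$.
After passing to a further subsequence,
$a(\beta,\varphi)=\lim_nw_n[\beta,\varphi]$ exists for all
$\beta\in\Gamma$ and $\varphi\in\D$. Since
$S_l(w_n,\beta)\le M_n(l,\beta|k)$ for all $k$,
\begin{equation}\label{eq:a}
\sum_{\varphi\in\D_l}a(\beta,\varphi)\le m_l(\beta)\
\text{ for all }\ \beta\in\Gamma\ \text{ and }\ l\ge0\ .
\end{equation}

We now choose inductively a final subsequence, again written
$(w_n)_{n\ge1}$, and integers $0=k_0<k_1<\cdots$. Setting
$\ep_n=2^{-n-k_{n-1}}$, we require that $w_n$ be supported on the levels
in $(k_{n-1},k_n]$, and that for all $l\le k_{n-1}$ and
$\sigma\in\D_{k_{n-1}}$,
\begin{gather}
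M_n(l,\sigma)\le M(l,\sigma)+\ep_n\ ,\label{eq:A}\\
\sum_{\varphi\in\D_l}\big|w_n[\beta(l,\sigma),\varphi]
-a(\beta(l,\sigma),\varphi)\big|\le\ep_n\ .\label{eq:B}
\end{gather}
Once $k_{n-1}$ is known, these are finitely many conditions, and all
sufficiently late terms of the sequence satisfy them. We take one such
term as $w_n$, and then take $k_n$ above its support.

The supports are now disjoint. So it suffices to prove that
\begin{equation}\label{eq:goal}
N_l\Big(\sum_{n=1}^pw_n\Big)\le4\ \text{ for all $l$ and $p$.}
\end{equation}
Fix $l$ and $p$, and let $n_0\ge0$ be least with $l\le k_{n_0}$. The
terms with $n<n_0$ lie below level $l$ and contribute nothing. The term
with $n=n_0$, if there is one, contributes at most $1$. Put
$W=\sum_{n_0<n\le p}w_n$; we shall show that $N_l(W)\le3$. In what
follows $n$ ranges over $(n_0,p]$. Thus $l\le k_{n-1}$, and by
disjointness $W[b,\varphi]=\max_nw_n[b,\varphi]$.

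Fix $\tau\in\D_l$ and $b\in\Delta_\tau$, and put
$$\beta_n=\beta(l,b|k_{n-1})\in\Gamma\cap\Delta_\tau\ .$$
Then $\beta_n$ agrees with $b$ up to level $k_{n-1}$. Let $A$ be the set
of $n$ for which it does so up to level $k_n$, and let $B$ be the set of
the remaining $n$.

For $n\in A$ we have $w_n[b,\varphi]=w_n[\beta_n,\varphi]$, since $w_n$
vanishes above level $k_n$. Hence for each $\varphi\in\D_l$,
$$\max_{n\in A}w_n[b,\varphi]\le
\sum_{\beta\in\Gamma\cap\Delta_\tau}a(\beta,\varphi)
+\sum_{n\in A}\big|w_n[\beta_n,\varphi]-a(\beta_n,\varphi)\big|\ .$$
Summing over $\varphi$, and using \eqref{eq:a} and \eqref{eq:B}, we get
\begin{equation}\label{eq:partA}
\sum_{\varphi\in\D_l}\max_{n\in A}w_n[b,\varphi]
\le\sum_{\beta\in\Delta_\tau}m_l(\beta)+\sum_{n\in A}\ep_n\ .
\end{equation}

For $n\in B$, \eqref{eq:A} and \eqref{eq:beta} give
$$S_l(w_n,b)\le M_n(l,b|k_{n-1})\le m_l(\beta_n)+\ep_n\ .$$
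The branches $\beta_n$, $n\in B$, are distinct. Indeed, if $n\in B$ and
$n<n'$, then $\beta_{n'}$ agrees with $b$ up to level $k_n$, while
$\beta_n$ does not. Therefore
\begin{equation}\label{eq:partB}
\sum_{n\in B}S_l(w_n,b)
\le\sum_{\beta\in\Delta_\tau}m_l(\beta)+\sum_{n\in B}\ep_n\ .
\end{equation}

By \eqref{eq:partA} and \eqref{eq:partB},
$$S_l(W,b)\le2\sum_{\beta\in\Delta_\tau}m_l(\beta)+\sum_{n>n_0}\ep_n\ .$$
The right side does not depend on $b\in\Delta_\tau$. We sum over the
$2^l$ nodes $\tau$, and use \eqref{eq:mass} and $2^l\ep_n\le2^{-n}$, to
obtain $N_l(W)\le2+1$. This proves \eqref{eq:goal}, and with it the
Lemma and Theorem~\ref{thm:main}.
\end{proof}

\subsection*{Remarks} $\quad$

1. Let $\nu$ be a finite measure which is not purely atomic. Then
$L^1(\nu,X)$ contains an isometric copy of $L^1(X)$. By parts 3 and 5 of
Theorem~\ref{thm:main}, it is therefore neither SWCG nor SWPG, and has
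no equivalent weak Hadamard differentiable norm.

2. A uniformly integrable set $K\subset L^1(Z)$ is a
\emph{$\delta\mathcal S$-set} if for each $\delta>0$ there is a weakly
compact $W\subset Z$ such that every $f\in K$ has its values in $W$ off
a set of measure at most $\delta$. Rodr\'{\i}guez showed that if $Z$ is
SWCG, then the multiples of one weakly compact subset of $L^1(Z)$ absorb
all $\delta\mathcal S$-sets, up to an arbitrarily small error
\cite{Rd1}. He also exhibited a separable Schur space $Z$ for which
$L^1(Z)$ has weakly compact subsets that are not $\delta\mathcal S$-sets
\cite{Rd2}. This is the closest earlier work that I know of. It leaves
room for the additional weakly compact sets to be countably generated as
well. Theorem~\ref{thm:main} shows that they need not be. It is natural
to ask whether they ever are.

\begin{prob}
If $L^1(Z)$ is SWCG, is every weakly compact subset of $L^1(Z)$ a
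$\delta\mathcal S$-set?
\end{prob}

3. Mercourakis and Stamati \cite{MS} studied a weakening of the SWCG
property, called strong weak $\mathcal K$-analyticity. It provides an
increasing map $C\mapsto G(C)$, from the compact subsets of
$\nat^\nat$ to the weakly compact subsets of the space, such that every
weakly compact set lies in some $G(C)$. \emph{There is no such map for
$L^1(X)$, even if $\nat^\nat$ is replaced by an arbitrary separable
metric space $M$.}

Indeed, choose non-empty compact sets $C_b\subset M$ with
$K_b\subset G(C_b)$. The non-empty compact subsets of $M$ form a
separable space in the Hausdorff metric, and $\Delta$ is uncountable.
So there are distinct branches $b_j$ and a branch $b$ with
$C_{b_j}\to C_b$. Then $C=C_b\cup\bigcup_jC_{b_j}$ is compact, and
$G(C)$ contains all the $K_{b_j}$, contrary to part~2.

4. Since $L^1(L^1)$ is isometric to $L^1$, part 3 implies that our space
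$X$ does not embed in $L^1$. On the other hand, there are subspaces of
$L^1$ which are not SWCG \cite{MS}. So the following case of the
question of Schl\"uchtermann and Wheeler is not covered by our method.

\begin{prob}
If $Z$ is an SWCG subspace of $L^1$, is $L^1(Z)$ SWCG?
\end{prob}

\appendix
\section*{Appendix}

Talagrand's space $T$ of \cite{T} is the completion of the finitely
supported functions on $\D$ under the norm
$$\|y\|=\sup_l\Big(\sum_{\varphi\in\D_l}\
\max_{\psi\succeq\varphi}y(\psi)^2\Big)^{1/2}\ .$$
Its dual is a separable Schur space. With this smaller space we do not
obtain parts 2--5 of Theorem~\ref{thm:main}, but a diagonal argument
still answers the original question.

\begin{prop}\label{prop:T}
$L^1(T^*)$ is neither SWCG nor SWPG.
\end{prop}

\begin{proof}
Fix a branch $b$. If $w$ is supported on the pairs $(t,\psi)$ with
$t\prec b$, then $N_l(w)=S_l(w,b)$. Hence the corresponding basis
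vectors of $Y$ span an isometric copy of $T$. By 1-unconditionality, we
may identify $T^*$ with the closed linear span of the $e_{(t,\psi)}$
with $t\prec b$. For $r\ge m\ge1$, define $g_{m,r}\in L^1(T^*)$ by
$$g_{m,r}(\omega)=e_{(b|r,\ \omega_m|r)}\ .$$

A finitely supported function on $\D$, with values $\pm1$ on part of one
branch and $0$ elsewhere, has norm one in $T$. So for fixed $m$, the
sequence $(g_{m,r})_{r\ge m}$ is isometrically equivalent to the
$\ell^1$ basis. Let $G\subset L^1(T^*)$ be weakly precompact. As in the
proof of part 2, for each $m$ there is an $r(m)\ge m$ with
\begin{equation}\label{eq:diag}
g_{m,r(m)}\notin mG+\tfrac12\Ba L^1(T^*)\ .
\end{equation}
By \eqref{eq:avg}, every subsequence of $(g_{m,r(m)})_m$ has averages of
arbitrarily small norm, so this sequence is weakly null. Its terms,
together with $0$, form a weakly compact set. By \eqref{eq:diag}, this
set is not contained in $nG+\frac12\Ba L^1(T^*)$ for any $n$.
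\end{proof}

\end{document}
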